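\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{claim}[prop]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bd}{\operatorname{bd}}

\title{Steinitz-type theorems and realization spaces for ball polyhedra in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Almohammad, L\'angi and Nasz\'odi showed that every simple, $3$-connected plane graph is the edge-graph of a ball polyhedron, an intersection of finitely many unit balls in $\R^3$. We prove that the edge-graphs of ball polyhedra are exactly the loopless $2$-connected plane multigraphs of minimum degree at least three. The realizations of such a graph with $n$ edges form, up to rigid motions, an open $n$-cell, and in one of them all automorphisms and self-dualities of the graph are induced by isometries. We also prove that the Reuleaux polyhedra of any given combinatorial type form a contractible manifold.
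\end{abstract}

\keywords{Steinitz's theorem, ball polyhedron, realization space, Mani's theorem, Reuleaux polyhedron.}
\subjclass[2020]{52B10, 52A30, 52B15, 05C10}
\maketitle

\section{Introduction}

We write $\B[x]$ for the closed unit ball of $\R^3$ with center $x$, $\Sp(x)$ for its boundary, and $\B[X]$ for $\bigcap_{x\in X}\B[x]$. If $X$ is finite and nonempty and $P=\B[X]$ has interior points, then $P$ is a \emph{ball polyhedron}. We always take $X$ to be \emph{reduced}, meaning that none of the balls can be omitted. The \emph{faces} of $P$ are the sets $\Sp(x)\cap P$ with $x\in X$, and its \emph{vertices} are the points lying on three or more faces. The points lying on at least two faces form the \emph{skeleton}, which the vertices cut into circular arcs, the \emph{edges}. For $|X|\ge3$ this defines the \emph{edge-graph} of $P$.

By a \emph{map} we mean a connected graph drawn on the oriented sphere that has at least two edges, no loops and no cut vertex. Parallel edges are allowed, and every face of a map is bounded by a cycle. The edge-graph of a ball polyhedron is always a map \cite{BLNP07,KMP10}, but it need not be simple or $3$-connected. In the opposite direction, Almohammad, L\'angi and Nasz\'odi \cite{ALN22} proved that every simple, $3$-connected plane graph is the edge-graph of a ball polyhedron. These graphs correspond to the \emph{standard} ball polyhedra, those whose face structure is a lattice. The general case is as follows.

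\begin{thm}\label{thm:graphs}
A plane graph is the edge-graph of a ball polyhedron in $\R^3$ if and only if it is a map all of whose vertices have degree at least three.
\end{thm}

Steinitz's theorem for convex polyhedra has two classical refinements: the realization space is a cell (see \cite{SR34,RG96}), and there is a realization with all the symmetries of the graph \cite{Man71}. Our main results establish both for ball polyhedra, and for all maps.

Let $G$ be a map with vertex set $V$ and face set $F$. A \emph{placement} is a function $p\colon V\cup F\to\R^3$. It is a \emph{realization} of $G$ if $p$ is injective on $F$, the set $p(F)$ is the reduced set of centers of a ball polyhedron $P$, and some orientation-preserving homeomorphism of the sphere onto $\bd P$ takes each $v\in V$ to $p(v)$ and each $f\in F$ onto the face with center $p(f)$. Thus the vertices of degree two, if there are any, become marked points on the edges of $P$. The \emph{realization space} $\cR(G)$ is the space of realizations modulo rigid motions, that is, orientation-preserving isometries.

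\begin{thm}\label{thm:cell}
For every map $G$ with $n$ edges, $\cR(G)$ is homeomorphic to $\R^n$.

Moreover, let $v,v'$ be the endpoints and $f,f'$ the faces of an edge. Prescribe points $p(v)\ne p(v')$ and $p(f)\ne p(f')$ arbitrarily, subject to each of the first two being at distance one from each of the last two. Then the realizations with these values form a space homeomorphic to $\R^{n-2}$.
\end{thm}

A \emph{symmetry} of $G$ is an automorphism of the map or an isomorphism onto its dual, which may reverse the orientation. Symmetries of the second kind are \emph{self-dualities}. Every symmetry permutes $V\cup F$.

\begin{thm}\label{thm:symmetry}
Every map has a realization $p$ such that for each symmetry $\sigma$ there is an isometry $T_\sigma$ of $\R^3$ with $p\circ\sigma=T_\sigma\circ p$.
\end{thm}

A set $X\subset\R^3$ of $m\ge4$ points with diameter one has at most $2m-2$ pairs at distance one. If equality holds, then $\B[X]$ is called a \emph{Reuleaux polyhedron}. Kupitz, Martini and Perles \cite{KMP10} showed that its skeleton, with vertex set $X$, is a map with a \emph{strongly involutive} self-duality $\tau$: we have $\tau^2=\mathrm{id}$, and no vertex $v$ lies on the face $\tau(v)$. In our terms, Reuleaux polyhedra are the realizations with $p\circ\tau=p$. Let $\cY(G)$ be the space of these realizations modulo rigid motions. Dam\'asdi \cite{Dam26} recently proved that $\cY(G)$ is always nonempty, settling conjectures of \cite{KMP10} and \cite{MPRR20}. We determine its homotopy type, by an argument that does not use his theorem.

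\begin{thm}\label{thm:reuleaux}
If a map $G$ with $m$ vertices has a strongly involutive self-duality, then $\cY(G)$ is a nonempty contractible manifold of dimension $m-4$.
\end{thm}

The existence statement in Theorem~\ref{thm:graphs} can also be extracted from \cite{Dam26}, by gluing $G$ and its dual into two opposite edges of $K_4$ and then discarding the superfluous points. To our knowledge, Theorems~\ref{thm:cell}--\ref{thm:reuleaux} are new even for $3$-connected graphs. We do not know whether the realizations with an arbitrary prescribed group of symmetries always form a contractible space.

As in Steinitz's proof and in \cite{ALN22}, we combine a reduction of graphs by $\Delta Y$ operations with a geometric step. The idea of deleting the ball of a triangular face comes from \cite{ALN22}. The new point is that, once digons and vertices of degree two are admitted, this deletion is reversible. Each $\Delta Y$ operation is then a homeomorphism of realization spaces, and each series or parallel reduction splits off an interval.

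Section~\ref{sec:prelim} contains the combinatorial reduction and the duality of realizations. In Section~\ref{sec:cell} we state the geometric step, Theorem~\ref{thm:moves}, and derive Theorems~\ref{thm:graphs} and~\ref{thm:cell}. We prove Theorem~\ref{thm:moves} in Section~\ref{sec:moves} and study perturbations in Section~\ref{sec:perturb}. Theorems~\ref{thm:symmetry} and~\ref{thm:reuleaux} are proved in Sections~\ref{sec:symmetry} and~\ref{sec:reuleaux}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quadrangulations and their reductions}

Choose a point in each face of a map $G$ and join it to the vertices of that face. This gives a simple bipartite plane graph $Q=Q(G)$ on $V\cup F$, all of whose faces are bounded by $4$-cycles. We call its vertices \emph{nodes} and its faces \emph{quadrangles}. The quadrangles correspond to the edges of $G$, and the symmetries of $G$ are the automorphisms of the cell complex $Q$. Conversely, every simple quadrangulation of the sphere with color classes named $V$ and $F$ comes from a map.

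We write $e=(v,v';f,f')$ if the edge $e$, traversed from $v$ to $v'$, has $f$ on its left and $f'$ on its right. The dual map $G^\star$ is taken with the \emph{opposite} orientation of the sphere, so that $e^\star=(f,f';v,v')$.

We use two operations. First, if $G$ has at least three edges, a node of degree two can be \emph{removed}, which merges its two quadrangles. For $G$ this is a series or a parallel reduction.

Second, let $D$ be a closed disc bounded by a cycle $v_1f_1\dots v_kf_k$ of $Q$. The nodes in the interior of $D$ are its \emph{inner} nodes. For $k\ge3$, we say that $D$ is \emph{$V$-filled} if its inner nodes are vertices of $G$ of degree at least three, and the edges of $G$ corresponding to its quadrangles form a tree with leaves $v_1,\dots,v_k$. It is \emph{$F$-filled} if it is $V$-filled for $G^\star$. Replacing one such filling by another yields a map again. For $k=3$ there is one filling of each kind. Exchanging them is a $\Delta Y$ operation, which we call a \emph{flip} of the inner node.

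A node $x$ of degree three can be flipped if the three nodes opposite to it in its quadrangles are distinct. If two of them coincide, then some neighbor of $x$ has degree two, and both quadrangles of that neighbor contain $x$.

Joining the midpoints of opposite sides in every quadrangle produces a system of closed curves, the \emph{medial curves}. Their crossings correspond to the quadrangles. The \emph{cells} into which they cut the sphere correspond to the nodes, a node of degree $d$ giving a cell with $d$ sides. A flip moves one side of a triangular cell across the opposite crossing.

The next proposition is a form of Epifanov's theorem \cite{Epi66}. Since we need control over the intermediate graphs, we include the proof, which is Steinitz's lens argument (see \cite[Section~13.1]{Gru03}).

\begin{prop}\label{prop:reduce}
Let $D$ be a closed disc bounded by a $4$-cycle of $Q$ and containing $n$ quadrangles. Then $D$ can be reduced to a single quadrangle by flips and $n-1$ removals, all applied to inner nodes.
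\end{prop}

\begin{proof}
Let $n\ge2$. It suffices to create an inner node of degree two by flips. As long as there is no such node, every inner node of degree three can be flipped.

A \emph{lens} is a closed disc in the interior of $D$ whose boundary runs along medial curves and has at most two corners. Inside $D$ the medial curves consist of two arcs and possibly some closed curves. A closed curve, a self-crossing, or two crossings of the two arcs give a lens. So there is a lens, and we choose one, $L$, with the fewest cells. If $L$ is a single cell, it is a node of degree two.

Otherwise, by minimality, the medial curves pass through $L$ along simple chords with distinct endpoints, and two chords cross at most once. A chord cuts $L$ into two discs, each of which must have at least three corners. An endpoint of the chord raises the total number of corners by two if it is not a corner of $L$, and does not raise it otherwise. Hence $L$ has exactly two corners, no chord ends at a corner, and every chord joins the two sides of $L$.

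If no two chords cross, the cell of $L$ at a corner is a triangle. If some chords cross, fix a side $s$ of $L$. Consider the triangles bounded by $s$ and by initial segments of two crossing chords $\alpha,\beta$, such that no chord crosses the segment of $\alpha$. These exist, and we take an inclusion-minimal one. If the segment of $\beta$ were crossed, the first chord crossing it would have to end on $s$ within the triangle, and would form a smaller such triangle with $\beta$. So our triangle is a cell.

In both cases, flipping the triangular cell turns $L$ into a lens with fewer cells. The process therefore ends with an inner node of degree two.
\end{proof}

\subsection{Faces and edges}

The following facts are essentially contained in \cite{BLNP07,KMP10}.

\begin{lem}\label{lem:basic}
Let $P=\B[X]$ be a ball polyhedron with $|X|\ge2$.
\begin{enumerate}
\item[(i)] Every face is a spherically convex closed disc. Its relative interior consists of those of its points that lie on no other face.
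\item[(ii)] If $|X|\ge3$, then the edge-graph is a map of minimum degree at least three.
\item[(iii)] If the faces with centers $x_1,x_2,x_3$ appear in this counterclockwise order around a vertex $z$, as seen from outside, then $\det(z-x_1,z-x_2,z-x_3)>0$. In particular, $z$ is a smooth function of $x_1,x_2,x_3$.
\end{enumerate}
\end{lem}

\begin{proof}
A face is an intersection of caps smaller than a hemisphere. As $X$ is reduced, it has a point interior to all other balls. This gives (i).

Three distinct unit spheres have at most two common points, so there are finitely many vertices. If the face with center $x$ had at most one vertex, its boundary would be a full circle $\Sp(x)\cap\Sp(y)$. By (i), we would then have $P=\B[x]\cap\B[y]$. So for $|X|\ge3$ every face is bounded by a cycle of length at least two, and (ii) follows.

For (iii), delete all other balls. The three faces grow and keep their cyclic order at $z$. By (ii), the three spheres have two common points, so the determinant is not zero. The edge leaving $z$ between the first two faces has tangent $(z-x_2)\times(z-x_1)$. This vector does not point out of $\B[x_3]$, which gives the sign.
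\end{proof}

When a placement is fixed, we often write $x$ for $p(x)$. Every realization satisfies the following condition.
\begin{enumerate}
\item[(a)] $p$ is injective on $V$ and on $F$. For $v\in V$ and $f\in F$ we have $|v-f|\le1$, with equality if and only if $v$ lies on $f$ in $G$.
\end{enumerate}
Assume (a), and let $e=(v,v';f,f')$. A unique rigid motion brings these four points into the \emph{normal position}
\[
v=(-a,0,h),\quad v'=(a,0,h),\quad f=(0,-b,0),\quad f'=(0,b,0),
\]
where $a,b>0$ and $a^2+b^2+h^2=1$. Let $A(e)$ be the open arc of $\Sp(f)\cap\Sp(f')$ on which the third coordinate exceeds $h$. On the boundary of $\B[f]\cap\B[f']$, it is the arc from $v$ to $v'$ that has the face with center $f$ on its left. So every realization also satisfies the next condition.
\begin{enumerate}
\item[(b)] For every edge $e=(v,v';f,f')$, the arc $A(e)$ contains no point of $p(V)$, and it lies in the interior of $\B[g]$ for all $g\in F\setminus\{f,f'\}$.
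\end{enumerate}

\begin{lem}\label{lem:criterion}
A placement is a realization if and only if it satisfies \textup{(a)} and \textup{(b)}.
\end{lem}

\begin{proof}
Assume (a) and (b). Near a point of $A(e)$, the set $P=\B[p(F)]$ coincides with $\B[f]\cap\B[f']$. Hence $P$ has interior points and $p(F)$ is reduced. Fix $f\in F$ and follow its boundary cycle in $G$. The corresponding arcs lie on the boundary of the disc $\Sp(f)\cap P$, run in the same direction, and contain no point of $p(V)$. Thus each of them leads from a vertex of $f$ to the next one along that boundary, and together they go around it exactly once. Map the edges of $G$ onto the closures of their arcs, and extend over the faces. By Lemma~\ref{lem:basic}(i), this is the required homeomorphism.
\end{proof}

\subsection{The dual of a realization}

Duality of ball polyhedra appears in \cite{BN06} for faces with at least three vertices, and in \cite{KMP10} for Reuleaux polyhedra. We need it for all maps.

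\begin{lem}\label{lem:dual}
A placement realizes $G$ if and only if it realizes $G^\star$.
\end{lem}

\begin{proof}
Let $p$ realize $G$, and let $P=\B[p(F)]$. Condition (a) is symmetric, so we only check (b) for $G^\star$. Put $e=(v,v';f,f')$ in normal position. Then $A(e^\star)$ is the arc of $\Sp(v)\cap\Sp(v')$ on which the third coordinate is negative. Let $\ell$ be the line through $v$ and $v'$. Let $\Omega$ be the union of the open half-planes bounded by $\ell$ whose opposite half-planes meet $A(e^\star)$.

Put $L=\B[f]\cap\B[f']$. The set $\Omega\cap\bd L$ consists of $A(e)$ and two open regions, one on $\Sp(f)$ and one on $\Sp(f')$. Each region is bounded by $A(e)$ and the short great circle arc from $v$ to $v'$. It therefore lies in the spherical convex hull of the closure of $A(e)$, and hence in the relative interior of the corresponding face of $P$. Now $P\subseteq L$, and $\Omega$ is a union of open rays starting at the midpoint of $v$ and $v'$, which is interior to $P$. So $\Omega\cap\bd P=\Omega\cap\bd L$. We conclude that $\Omega$ contains no point of $p(V)$, and meets no face of $P$ other than those with centers $f$ and $f'$.

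Let $w\in V\setminus\{v,v'\}$. By strict convexity, $w\notin\ell$. On the circle $\Sp(v)\cap\Sp(v')$, the distance from $w$ has a single local maximum, in the half-plane opposite to $w$. Since $w\notin\Omega$, this point is not in $A(e^\star)$. Hence all points of $A(e^\star)$ are at distance less than $\max\{|f-w|,|f'-w|\}\le1$ from $w$.

Finally, suppose that some $g\in F$ lies on $A(e^\star)$. The face with center $g$ contains $v$ and $v'$, and so it contains the short great circle arc joining them on $\Sp(g)$. This arc passes through $\Omega$, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:graphs} and~\ref{thm:cell}}\label{sec:cell}

The geometric step is the following.

\begin{thm}\label{thm:moves}
Let $G$ be a map.
\begin{enumerate}
\item[I.] Let $G'$ be obtained by removing a node $x$ of degree two, and let $e$ be the resulting edge. The realizations of $G$ are exactly the realizations of $G'$ with $x$ placed at an arbitrary point of $A(e)$ if $x\in V$, or of $A(e^\star)$ if $x\in F$.
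\item[II.] Let $D$ be an $F$-filled disc, and let $p$ realize $G$. Delete the inner nodes of $D$ from $p$. The remaining placement extends to a realization for exactly one $V$-filling of $D$, and the extension is unique. The same holds with $V$ and $F$ interchanged.
\end{enumerate}
\end{thm}

An inner node of a filled disc has at least three neighbors, all on the boundary of the disc. By Lemmas~\ref{lem:basic}(iii) and~\ref{lem:dual}, its position is a continuous function of theirs. In particular, if $G$ and $G'$ differ by a flip, then part~II gives a homeomorphism between their sets of realizations that leaves all other nodes in place.

\begin{prop}\label{prop:fibre}
Let $G_0$ be a map such that $Q(G_0)$ is a plane subgraph of $Q(G)$, with the same colors. Let $D_1,\dots,D_r$ be the quadrangles of $Q(G_0)$, and let $D_i$ contain $n_i$ quadrangles of $Q(G)$. Then there is a homeomorphism
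\[
\Psi\colon\{\text{realizations of }G_0\}\times\prod_{i=1}^r(0,1)^{n_i-1}\longrightarrow\{\text{realizations of }G\}
\]
commuting with rigid motions. The realization $\Psi(p_0,t_1,\dots,t_r)$ extends $p_0$, and its values at the inner nodes of $D_i$ depend only on $t_i$ and on the values of $p_0$ on $\bd D_i$.
\end{prop}

\begin{proof}
Reduce each $D_i$ by Proposition~\ref{prop:reduce}, and apply Theorem~\ref{thm:moves} at each step. A flip gives a homeomorphism. A removal gives a factor $(0,1)$, whose coordinate is the proportion of the arc that precedes the removed node. Each step involves only nodes of the disc being reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Let $Q(G_0)$ be the $4$-cycle $vfv'f'$. Then $G_0$ is a cycle of length two, and its realizations are exactly the quadruples of points described in the theorem. By the normal position, $\cR(G_0)$ is the open lune
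\[
\{(a,b,h): a>0,\ b>0,\ a^2+b^2+h^2=1\},
\]
which is homeomorphic to $\R^2$. Both assertions follow from Proposition~\ref{prop:fibre}, with $n_1=1$ and $n_2=n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Necessity is Lemma~\ref{lem:basic}(ii). Conversely, every map has a realization by Theorem~\ref{thm:cell}. If all degrees are at least three, then the map is the edge-graph of the resulting ball polyhedron.
\end{proof}

\section{Proof of Theorem~\ref{thm:moves}}\label{sec:moves}

By Lemma~\ref{lem:dual}, it is enough to prove part~I for $x\in V$, and the first assertion of part~II. The former is immediate from the definition of a realization. For the latter we use a topological observation.

\begin{claim}\label{claim:tree}
Let $N$ be an open disc on the boundary of a ball polyhedron, bounded by a Jordan curve. Suppose that this curve meets the skeleton in $k\ge2$ points, and that from each of them exactly one arc of the skeleton enters $N$. Suppose also that the $k$ arcs of the curve between these points lie in different faces, and that $N$ does not contain the relative interior of any face. Then the part of the skeleton in the closure of $N$ is a tree whose leaves are these $k$ points.
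\end{claim}

\begin{proof}
Call this part $K$. Each component of $N\setminus K$ borders on one of the $k$ boundary arcs, since otherwise it would be the whole relative interior of a face. The arcs lie in different faces, so there are exactly $k$ components. A cycle of $K$ would enclose a component bordering on no arc. Thus $K$ is a forest, and it has no leaves in $N$. Such a forest with $c$ components cuts the disc into $k-c+1$ regions. Hence $c=1$.
\end{proof}

Let $D$ be $F$-filled, with boundary $v_1f_1\dots v_kf_k$, and let $Z$ be its set of inner nodes. Put $P=\B[p(F)]$ and $P'=\B[p(F\setminus Z)]$. The set $p(F\setminus Z)$ is reduced, and each face of $P$ with center outside $Z$ is contained in the corresponding face of $P'$.

The faces of $P$ with centers in $Z$ form a closed disc. It is bounded by edges $e_1,\dots,e_k$, where $e_i$ joins $v_i$ to $v_{i+1}$ and has the face $f_i$ on its other side. The remaining faces of $P$ form a closed disc that also lies in $\bd P'$. Its complement $N$ in $\bd P'$ is an open disc bounded by $e_1\cup\dots\cup e_k$.

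We check the hypotheses of Claim~\ref{claim:tree} for $P'$ and $N$. Apart from its endpoints, $e_i$ lies in the relative interior of the face $f_i$ of $P'$, and the $f_i$ are distinct. Every face of $P'$ has relative interior points outside $N$. The faces of $P'$ containing $v_i$ are those of $P$ containing $v_i$, except the ones in $Z$. Each of them is a disc, and so appears only once around $v_i$. All of them already appear there outside $N$, with $f_{i-1}$ and $f_i$ first and last. Therefore exactly one arc of the skeleton enters $N$ at $v_i$, namely one separating $f_{i-1}$ from $f_i$.

By the claim, the skeleton of $P'$ in the closure of $N$ is a tree with leaves $v_1,\dots,v_k$. Its other vertices are vertices of $P'$, so they have degree at least three. Outside $N$, the decomposition into faces has not changed. Thus $P'$, with the old vertices marked, realizes a map obtained by $V$-filling $D$.

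For uniqueness, note that every such extension has the ball polyhedron $P'$. Its new nodes must be exactly those vertices of $P'$ that are not in $p(V)$. This determines both the filling and the extension. \qed

\section{Perturbing a realization}\label{sec:perturb}

By the \emph{incidence equations} of $G$ we mean the equations $|p(v)-p(f)|^2=1$ for the edges $vf$ of $Q$.

\begin{lem}\label{lem:stable}
Let $p$ realize $G$, and let $U$ be a possibly empty set of vertices of degree at least three. Let $p'$ be a placement of the nodes outside $U$ that is sufficiently close to $p$ and satisfies the incidence equations not involving $U$. Then $p'$ extends to a realization of a map obtained from $G$ by expanding each $u\in U$ into a tree, possibly a single vertex. The vertices of this tree are near $p(u)$ and have degree at least three in the new map.
\end{lem}

\begin{proof}
Identify the boundaries of $\B[p(F)]$ and $\B[p'(F)]$ by central projection from a common interior point. Around each vertex of $G$, choose a small disc that meets only the faces at this vertex, and whose boundary crosses each edge at this vertex once and transversally. Outside the discs no point lies on three faces, and two faces meet transversally. So the decomposition changes there only by a small isotopy. In particular, $p'(F)$ is reduced.

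Inside each disc the new skeleton is a tree, by Claim~\ref{claim:tree}. For $v\notin U$, the point $p'(v)$ lies on all the faces that meet the disc of $v$. In that case the tree is a star with center $p'(v)$.
\end{proof}

The next lemma is a classical count. For Reuleaux polyhedra, this independence is also proved and used in \cite{Dam26}.

\begin{lem}\label{lem:independent}
At a realization, the gradients of the incidence equations are linearly independent.
\end{lem}

\begin{proof}
A linear dependence assigns weights $\omega_{xy}$ to the edges of $Q$ so that $\sum_y\omega_{xy}(p(x)-p(y))=0$ at every node $x$. By Lemmas~\ref{lem:basic}(iii) and~\ref{lem:dual}, any three or fewer of the vectors in such a sum are independent. So the edges of nonzero weight, if there are any, form a graph of minimum degree at least four. This is impossible for a simple bipartite plane graph.
\end{proof}

We will also use the fact that a surjective equivariant linear map between representations of a finite group is surjective on invariant vectors, as one sees by averaging.

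\section{Proof of Theorem~\ref{thm:symmetry}}\label{sec:symmetry}

Let $\Gamma$ be the group of all symmetries of $G$, and let $\Gamma^+$ consist of those that preserve the orientation of the sphere. Mani's theorem \cite{Man71} states that every simple, $3$-connected plane graph is the edge-graph of a convex polyhedron on which all automorphisms of the graph are induced by isometries. Applied to the barycentric subdivision of $Q$, it shows that $\Gamma$ acts on the sphere as a finite subgroup of $O(3)$. Hence $\Gamma^+$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

Fix a reflection $\rho$ of $\R^3$. Put $\varepsilon(\sigma)=0$ if $\sigma$ preserves both the orientation and the colors of the nodes, or reverses both, and put $\varepsilon(\sigma)=1$ otherwise. By Lemma~\ref{lem:dual}, the rule
\[
p\longmapsto\rho^{\varepsilon(\sigma)}\circ p\circ\sigma^{-1}
\]
defines an action of $\Gamma$ on $\cR(G)$. It suffices to find a fixed point. If we put one edge in normal position, Lemma~\ref{lem:criterion} exhibits $\cR(G)$ as a semialgebraic set, and the action is continuous and semialgebraic.

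\subsection{The non-icosahedral groups}

The following is a case of the easy direction of Oliver's theorem \cite{Oli75}.

\begin{lem}\label{lem:fixed}
Let a finite group $\Lambda$ act by semialgebraic homeomorphisms on a contractible semialgebraic set. Suppose that $N\trianglelefteq H\trianglelefteq\Lambda$, where $N$ and $\Lambda/H$ are $2$-groups and $H/N$ is cyclic. Then $\Lambda$ has a fixed point.
\end{lem}

\begin{proof}
By the equivariant triangulation theorem \cite{PS98}, the set is equivariantly homotopy equivalent to a finite simplicial complex $K$ with a simplicial action. After subdividing, all fixed sets are subcomplexes. By Smith's theorem \cite[Chapter~III]{Bre72}, the fixed set $K^N$ of the $2$-group $N$ is acyclic modulo $2$, and hence over $\mathbb{Q}$. A generator of $H/N$ thus acts on $K^N$ with Lefschetz number $1$. For a periodic simplicial map, this number is the Euler characteristic of the fixed set, so $\chi(K^H)=1$. As $\Lambda/H$ is a $2$-group, $\chi(K^\Lambda)\equiv\chi(K^H)\pmod2$. Hence $K^\Lambda\neq\emptyset$.
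\end{proof}

Suppose that $\Gamma^+\not\cong A_5$. Let $H$ be the subgroup of $\Gamma$ generated by the elements of odd order. It is normal, and $\Gamma/H$ is a $2$-group. Either $H$ is cyclic and we take $N=1$, or $H\cong A_4$ and we take $N$ to be the Klein four-group. Theorem~\ref{thm:cell} and Lemma~\ref{lem:fixed} give a fixed point.

\subsection{The icosahedral groups}

Let $\Gamma^+\cong A_5$. This group has no subgroup of index two, so it preserves the colors. The twelve poles of its rotations of order five are nodes, and they form a single $\Gamma^+$-orbit. They thus have the same color. Since $\Gamma$ permutes them, all of $\Gamma$ preserves the colors.

By Tutte's decomposition theorem \cite{Tut66,CE80}, the graph $G$ is built in a canonical way, by $2$-sums along a tree, from cycles, bundles of parallel edges, and simple $3$-connected graphs. The group $\Gamma$ fixes a vertex or an edge of this tree. If it fixed an edge, a bundle or a cycle, then $\Gamma^+$ would act on a pair of vertices of $G$ or on a cyclically ordered set of them. Being simple and non-abelian, it would fix a vertex of $G$. But vertex stabilizers in $\Gamma^+$ are cyclic. So $\Gamma$ fixes a $3$-connected piece $G_0$. The map $G$ arises from $G_0$ by replacing edges with plane graphs attached at their two endpoints. Therefore $Q(G_0)$ is a $\Gamma$-invariant subgraph of $Q(G)$.

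We first realize $G_0$ symmetrically. Let $K$ be a convex polyhedron given by Mani's theorem for $G_0$, with the right orientation and with $\Gamma$ acting linearly. Consider the system
\[
t|y_v|^2+\langle m_f,y_v\rangle-d_f=0\quad(v\text{ on }f),\qquad |m_f|^2+4td_f=1\quad(f\text{ a face of }G_0)
\]
in the unknowns $y_v,m_f\in\R^3$ and $d_f\in\R$. At $t=0$ it is solved by the vertices, the outer unit normals and the support numbers of $K$. A linear dependence between the gradients at this solution, with coefficients $\omega_{vf}$ and $\mu_f$, satisfies
\[
\sum_f\omega_{vf}m_f=0,\qquad \sum_v\omega_{vf}=0,\qquad \sum_v\omega_{vf}y_v+2\mu_fm_f=0 .
\]
The inner product of the last equation with $m_f$ gives $\mu_f=0$. Any three face normals at a vertex of $K$ are linearly independent, and any three vertices of a face are affinely independent. So $\omega=0$, by the count in Lemma~\ref{lem:independent}. The implicit function theorem, applied on the $\Gamma$-invariant vectors, gives invariant solutions close to this one for small $t>0$.

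The inequality $t|y|^2+\langle m_f,y\rangle\le d_f$ now defines a ball of radius $1/(2t)$. Near $K$, its boundary tends to the plane of $f$ in the $C^1$ sense as $t\to0$. The proof of Lemma~\ref{lem:stable}, with $U=\emptyset$ and with $K$ as the unperturbed body, applies without change. After scaling by $2t$, we obtain a realization $p_0$ of $G_0$ with $p_0\circ\sigma=T_\sigma\circ p_0$, where $T_\sigma$ is the action of $\sigma$ on $K$.

By Proposition~\ref{prop:fibre}, the realizations of $G$ extending $p_0$ form a product $\prod_i\Phi_i$. Here $\Phi_i$ is a semialgebraic open cell of placements of the inner nodes of $D_i$. The group $\Gamma$ acts on this product by $p\mapsto T_\sigma\circ p\circ\sigma^{-1}$, permuting the factors as it permutes the $D_i$. The stabilizer of $D_i$ acts faithfully on the $4$-cycle $\bd D_i$, so it is a $2$-group. By Lemma~\ref{lem:fixed}, it fixes a point of $\Phi_i$. Choose such a point for one disc in each orbit, and transport it by $\Gamma$ to the others. The resulting realization is fixed by $\Gamma$. \qed

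\section{Proof of Theorem~\ref{thm:reuleaux}}\label{sec:reuleaux}

Let $\tau$ be the strongly involutive self-duality. A node $x$ and its image $\tau x$ have different colors and are not adjacent, so they lie on no common quadrangle. Thus $\tau$ has no fixed point on the sphere. It reverses the orientation, and the quotient is the projective plane. We call a placement \emph{symmetric} if $p\circ\tau=p$.

The symmetric placements have $3m$ coordinates, and the incidence equations fall into $2m-2$ orbits. By Lemmas~\ref{lem:stable} and~\ref{lem:independent}, $\cY(G)$ is a smooth manifold of dimension $3m-(2m-2)-6=m-4$, provided that it is nonempty. We prove that it is nonempty and contractible by induction on the number of edges.

\subsection{Symmetric operations}\label{sub:symops}

If $x$ has degree two, we remove both $x$ and $\tau x$, and obtain a smaller map $G'$ with a strongly involutive self-duality. In a symmetric realization of $G'$, the arcs available to $x$ and to $\tau x$ coincide. By Theorem~\ref{thm:moves}, $\cY(G)$ is homeomorphic to $\cY(G')\times(0,1)$.

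Next, let $D$ be a $V$-filled or $F$-filled disc whose interior is disjoint from that of $\tau D$. Call the nodes that are inner to neither disc \emph{outer}. Call a placement of the outer nodes \emph{admissible} if it extends to a realization for some fillings of the two discs. Apply Theorem~\ref{thm:moves} to one disc at a time. It shows that an admissible placement has an extension for each of the four ways of choosing $V$ or $F$ for the two discs. The extension is unique when both choices are $V$, since all centers are then given, and hence it is unique in all four cases.

Suppose that the admissible placement is symmetric, and let $\hat p$ be an extension with opposite choices for $D$ and $\tau D$. By Lemma~\ref{lem:dual}, $\hat p\circ\tau$ is an extension with the same choices. So $\tau$ interchanges the two fillings, and $\hat p$ is symmetric. Let $M$ be the space of symmetric admissible placements modulo rigid motions. We have shown that
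\begin{equation}\label{eq:two}
M=\bigsqcup_{V\text{-fillings }T}\cY(G_T)=\bigsqcup_{F\text{-fillings }T}\cY(G_T),
\end{equation}
where $G_T$ has the filling $T$ in $D$ and the filling $\tau T$ in $\tau D$. Each $\cY(G_T)$ is embedded in $M$, as the inner nodes depend continuously on the outer ones. In particular, flipping both $x$ and $\tau x$ does not change the homeomorphism type of $\cY(G)$.

\subsection{Reduction to line arrangements}

Consider the medial curves in the projective plane. We call $G$ \emph{tight} if they form a simple arrangement of pseudolines, that is, if they are simple and non-contractible and any two cross exactly once.

By a theorem of de Graaf and Schrijver \cite{GS97}, a system of closed curves in general position on a compact surface can be made minimally crossing by Reidemeister moves that never increase the number of crossings. Here minimally crossing means that every curve, and every pair of curves, has as few crossings as its homotopy classes allow. Our curves form a connected system with at least one crossing, so they are minimally crossing only if $G$ is tight. A move that lowers the number of crossings needs a cell with at most two sides. Until such a cell appears, all moves are symmetric pairs of flips. Thus, if $G$ is not tight, symmetric flips produce a node of degree two, and the induction hypothesis applies. \emph{This proves the assertion for all non-tight maps with as many edges as $G$.}

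Now let $G$ be tight, with $k$ pseudolines. On the sphere, each of them separates $x$ from $\tau x$. These nodes have different colors, so $k$ is odd. If $k=3$, then $G=K_4$. Its four vertices must be at mutual distance one, and $\cY(G)$ is a single point, the suitably oriented Reuleaux tetrahedron.

Let $k\ge5$. By Ringel's theorem \cite{Rin57}, any two simple arrangements of $k$ pseudolines are connected by flips of triangular cells. So we may assume that ours consists of the lines $x=\pm1$ and $y=\pm x$ of an affine chart, together with $k-4$ generic lines that miss the disc $x^2+y^2\le4$. This disc contains five crossings and two whole cells, which are triangles of the same color. Lift it to the sphere. The eight cells meeting its boundary are distinct there, because any two are separated by one of the four great circles. Hence the five corresponding quadrangles form a disc $D$ bounded by an $8$-cycle $v_1f_1\dots v_4f_4$, and $D$ and $\tau D$ have disjoint interiors. Interchanging them if necessary, we may assume that $D$ is $V$-filled.

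The disc $D$ has three $V$-fillings: a star $S$, and two trees $T_1,T_2$ with two inner nodes each. Say $G=G_{T_1}$. Likewise it has three $F$-fillings $S',T_3,T_4$. The maps $G_S$ and $G_{S'}$ have fewer edges than $G$, and the other four have as many as $G$.

We claim that $G_{T_2},G_{T_3},G_{T_4}$ are not tight. Number the edges of $\bd D$ cyclically so that the medial arcs of $T_1$ join them in the pairs $16,25,37,48$. The other three fillings arise from $T_1$ by rotating the octagon through one, two or three steps, and each gives a different pairing. In the projective plane, the parts of our four lines outside $D$ join the eight ends in the same pairs as $T_1$ does. With a different pairing inside, they close up into at most three curves. So each of the three maps has fewer than $k$ medial curves but $\binom k2$ crossings, which proves the claim.

Consequently, the spaces belonging to $S,S',T_2,T_3,T_4$ are all nonempty and contractible.

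\subsection{Crossing the wall}

Write $W=\cY(G_S)$ and $Y_i=\cY(G_{T_i})$, so that $M=Y_1\sqcup W\sqcup Y_2$ by \eqref{eq:two}.

\begin{claim}\label{claim:wall}
The sets $Y_1\cup W$ and $Y_2\cup W$ are closed in $M$, and they are smooth manifolds with boundary $W$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:stable} to the extension in which both discs are $V$-filled, with $U$ the set of inner nodes. It shows that admissibility is an open condition on the solutions of the incidence equations between outer nodes. It also shows that $Y_1$ and $Y_2$ are open in $M$. By Lemma~\ref{lem:independent}, $M$ is a smooth manifold.

Fix a point of $W$, and let $u$ be the inner vertex of the star. For nearby $p\in M$, let $q(p)$ be the common point of $\Sp(f_1),\Sp(f_2),\Sp(f_3)$ near $u$, and put
\[
s(p)=1-|q(p)-p(f_4)|^2 .
\]
This function is smooth by Lemma~\ref{lem:basic}(iii). By Lemma~\ref{lem:stable}, the inner vertices of the $V$-filling of $D$ are near $u$. If $s=0$, then $q$ is a vertex on all four faces, and the filling is $S$. If $s>0$, then $q$ is a vertex of degree three, and the filling is the tree in which $f_1$ and $f_3$ are adjacent. If $s<0$, then no inner vertex lies on $f_1,f_2,f_3$, and the filling is the other tree.

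By Lemma~\ref{lem:independent}, our realization of $G_S$ has a symmetric infinitesimal motion that preserves all incidence equations except that of $uf_4$ and its image under $\tau$. Its restriction to the outer nodes is tangent to $M$, and the derivative of $s$ along it is not zero. Thus $s$ is a submersion along $W$, and the claim follows.
\end{proof}

A manifold with boundary is homotopy equivalent to its interior. So $Y_2\cup W$ and its boundary $W$ are both contractible, and the former deformation retracts onto the latter. It follows that $M$ deformation retracts onto $Y_1\cup W$. Hence $Y_1$ is nonempty and homotopy equivalent to $M$.

The $F$-fillings of $D$ correspond to the $V$-fillings of $\tau D$. So the same argument applies to the second decomposition in \eqref{eq:two}, namely $M=Y_3\sqcup\cY(G_{S'})\sqcup Y_4$. It shows that $M$ is homotopy equivalent to $Y_3$, which is contractible. Therefore $\cY(G)=Y_1$ is contractible, and the induction is complete. \qed

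\end{document}
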